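\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[Selection after blowup in singular ODEs]{A short proof of selection after blowup\\ in differential equations with a non-Lipschitz singularity}
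\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solutions of a homogeneous differential equation of degree $\alpha<1$ may reach the origin in finite time and lose uniqueness there. Drivas and Mailybaev showed that smoothing the equation in a ball of vanishing radius $\nu$ selects continuations governed by an attractor on the sphere of directions. A fixed point selects a single solution. A limit cycle selects a one-parameter family, whose members are attained along geometric sequences of $\nu$. We give a short, self-contained proof of these results. A doubling argument shows that every limit leaves the origin at once. Such a solution is determined by any one point of its orbit, and for a limit cycle this point is the sum of a geometrically convergent series. No asymptotic analysis of the physical time is needed. The proof treats general initial data directly, and it shows that two of the original hypotheses can be dropped.
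\end{abstract}

\maketitle

\section{Introduction}

Loss of Lipschitz continuity obstructs prediction in several physical problems, among them collisions of gravitating bodies~\cite{McGehee} and the transport of particles by rough turbulent flows~\cite{FGV}. A common response is to restore uniqueness by a small perturbation, such as noise~\cite{BB} or smoothing, and to ask which solutions survive when the perturbation is removed.

The possible outcome is already visible for a planar spiral \cite[Example~5]{DM}, written in polar coordinates as
\be\label{spiral}
\dot r=r^{\alpha},\qquad \dot\vartheta=r^{\alpha-1},\qquad \alpha<1.
\ee
The solutions that leave the origin at $t=0$ are $r^{1-\alpha}=(1-\alpha)t$, $\vartheta=\ln r+\zeta$, with a free phase $\zeta$. A solution released from $r=\nu$, $\vartheta=0$ follows the spiral with $\zeta=-\ln\nu$. It has no limit as $\nu\to0$, but it converges along each sequence $\nu_n=e^{-2\pi n+\chi}$. To identify the limit, it is enough to see where the solution crosses the unit circle. The time of the crossing need not be computed.

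Drivas and Mailybaev~\cite{DM} developed a selection theory for homogeneous singularities in any dimension. Their main result has three parts.\footnote{Statement numbers and comparisons refer to the arXiv version of \cite{DM} of June 2018.} The direction of every selected solution lies on an attractor of a renormalized system (Theorem~3 and Corollary~1 there). For a fixed-point attractor the selected solution is unique (Theorem~4). For a limit cycle the picture is that of \eqref{spiral} (Theorem~5 and Corollary~2). The last part takes the most work. Starting from the asymptotic phase of the cycle, one expands the radius and the physical time, estimates three remainder integrals, and inverts the change of time. The extension to general initial data is then outlined separately.

Two later works are close to ours. Drivas, Mailybaev and Raibekas~\cite{DMR} treat chaotic attractors and random regularizations. They add a variable that records physical time and construct an attractor of the extended system, assuming that the radial velocity is positive on the original attractor. We borrow from them the device of following the solution through the regularized region for a fixed rescaled time. Chen, Li and Yan~\cite{CLY} treat the fixed-point case with magnetic and damping terms. They obtain limits by compactness, as in \cite{DM}, and identify them through a strong unstable manifold.

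The purpose of this paper is to prove all three parts of the result of \cite{DM} by making the observation about \eqref{spiral} general. We too combine compactness with uniqueness, but the only uniqueness required is that of an autonomous $C^1$ equation. Section~\ref{sec:model} introduces the equations and records this fact. Section~\ref{sec:growth} contains the one estimate that we need on physical time. Section~\ref{sec:post} proves selection for a general attractor, without the integral condition of \cite[Theorem~3]{DM} or the ``locally expelling'' assumption of \cite[Corollary~1 and Theorem~4]{DM}. Fixed points and limit cycles are treated in Sections~\ref{sec:fp} and~\ref{sec:lc}, followed by a brief Discussion. The setting is that of \cite{DM}, but no result of that paper is used.

\section{Singular equations and renormalized time}\label{sec:model}

Let $\alpha<1$, put $\beta=1-\alpha>0$, and let $\bF:S^{d-1}\to\R^d$ be of class $C^1$. We consider
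\be\label{ODE}
\dot\bx=\bff(\bx):=r^\alpha\bF(\by),\qquad r=|\bx|,\quad \by=\bx/r.
\ee
If $\bx(t)$ is a solution, so is $\lambda\bx(\lambda^{-\beta}t)$ for every $\lambda>0$. Write $F_r(\by)=\bF(\by)\cdot\by$ and $\bF_s(\by)=\bF(\by)-F_r(\by)\by$. Away from the origin,
\be\label{rbeta}
\frac{d}{dt}\,r^\beta=\beta F_r(\by).
\ee
As in \cite{DM}, and in the manner of McGehee's coordinates~\cite{McGehee}, we set $z=\ln r$ and pass to a renormalized time $s$, in which \eqref{ODE} becomes
\be\label{ren}
\frac{d\by}{ds}=\bF_s(\by),\qquad \frac{dz}{ds}=F_r(\by),\qquad \frac{dt}{ds}=r^\beta .
\ee
Let $\phi^s$, $s\in\R$, be the flow of the first equation on the sphere. The orbits of \eqref{ODE} in $\R^d\setminus\{\bzero\}$ are those of the flow
\be\label{Psi}
\Psi^s(r\by)=r\,e^{I(s,\by)}\phi^s\by,\qquad I(s,\by)=\int_0^sF_r(\phi^\sigma\by)\,d\sigma,
\ee
which commutes with multiplication by positive numbers.

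Fix a time $t_b$. A continuous function $\bx:[t_b,\infty)\to\R^d$ will be called an \emph{outgoing solution} if $\bx(t_b)=\bzero$, and $\bx(t)$ is nonzero and satisfies \eqref{ODE} for all $t>t_b$.

\begin{prop}\label{prop:point}
Two outgoing solutions that pass through the same nonzero point coincide.
\end{prop}

\begin{proof}
On $(t_b,\infty)$, both are maximal solutions of an autonomous $C^1$ equation in $\R^d\setminus\{\bzero\}$. Their orbits meet, so one is a time translate of the other. They have the same interval of existence $(t_b,\infty)$, so the translation is zero.
\end{proof}

\section{Focusing and defocusing dynamics}\label{sec:growth}

Throughout, the initial condition $\bx(t_0)=\bx_0=r_0\by_0$, $r_0>0$, is assumed to satisfy
\be\label{IC}
\lim_{s\to\infty}\phi^s\by_0=\by_*,\qquad\text{where}\quad \bF_s(\by_*)=\bzero,\quad F_r(\by_*)<0 .
\ee
This includes both cases considered in \cite{DM}: $\by_0=\by_*$, and $\by_0$ in the basin of an attracting point $\by_*$. Since $I(s,\by_0)/s\to F_r(\by_*)$, the radius decays exponentially in $s$. Hence the \emph{blowup time} $t_b=t_0+\int_0^\infty r^\beta ds$ is finite, and
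\be\label{blowup}
r(t)\to0,\qquad \by(t)\to\by_*\qquad\text{as}\quad t\nearrow t_b .
\ee

We turn to solutions that move away from the origin. An \emph{attractor} is a nonempty compact invariant set $\cA\subset S^{d-1}$ such that $\bigcap_{s\ge0}\phi^sU=\cA$ for some neighborhood $U$ of $\cA$. Its basin $\cB(\cA)$ consists of those $\by$ for which $\dist(\phi^s\by,\cA)\to0$ as $s\to\infty$. It is standard~\cite{Conley} that $\cA$ has a compact neighborhood $K$ with\footnote{Take a compact neighborhood $N\subset U$ of $\cA$, and let $K$ be the set of points whose forward orbit stays in $N$. The compact sets $\phi^sK$ decrease to $\cA$, which gives \eqref{K}. If $K$ were not a neighborhood of $\cA$, there would be points tending to $\cA$ whose orbits first reach $\partial N$ at times tending to infinity. A limit of these points of $\partial N$ has its whole backward orbit in $N$. It therefore lies in $\cA$, which is impossible.}
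\be\label{K}
\phi^sK\subset K\quad\text{for } s\ge0,\qquad \lim_{s\to\infty}\,\max_{\by\in K}\,\dist(\phi^s\by,\cA)=0 .
\ee
We fix one such $K$.

\begin{defin}
An attractor $\cA$ is defocusing if $\liminf_{s\to\infty}I(s,\by)/s>0$ for all $\by\in\cB(\cA)$.
\end{defin}

A fixed-point attractor with $F_r>0$ is defocusing, and so is a periodic attractor on which $F_r$ has positive mean. Indeed, if $T>0$ is a period, the continuous function $I(T,\cdot)$ is a positive constant on $\cA$, and the terms of the sum $I(kT,\by)=\sum_{j=0}^{k-1}I(T,\phi^{jT}\by)$ tend to this constant.

If the direction of a solution lies in the basin of a defocusing attractor, then $r\to\infty$, and hence $t\to\infty$, as $s\to\infty$. Such a solution is therefore defined and nonzero at all later times. We make its growth uniform by a covering argument of a kind familiar from average Lyapunov functions~\cite{Hutson}; see also \cite{SS} for related uniformity results.

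\begin{prop}\label{prop:growth}
Let $\cA$ be defocusing. There is a constant $C\ge1$ such that every solution of \eqref{ODE} with $r(0)>0$ and $\by(0)\in K$ satisfies
\be\label{growth}
C^{-1}\big(r(0)^\beta+t\big)\le r(t)^\beta\le C\big(r(0)^\beta+t\big),\qquad t\ge0 .
\ee
\end{prop}

\begin{proof}
The upper bound follows from \eqref{rbeta}. For the lower bound, consider first solutions with $r(0)=1$. Each of them has $r>2$ at some time, and so do all nearby solutions. Since $K$ is compact, there are $L,\delta>0$ such that all of them reach the radius $2$ by time $L$ and satisfy $r\ge\delta$ on $[0,L]$.

For a general solution, let $a_k$ be the first time at which $r=\rho_k:=2^kr(0)$, so that $a_0=0$ and $a_k\to\infty$. The direction stays in $K$. By scaling, $a_{k+1}-a_k\le L\rho_k^\beta$, and $r\ge\delta\rho_k$ on $[a_k,a_{k+1}]$. For $t$ in this interval,
\[
r(0)^\beta+t\le\rho_k^\beta+L\sum_{j=0}^k\rho_j^\beta
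\le\Big(1+\frac{L}{1-2^{-\beta}}\Big)\,\delta^{-\beta}\,r(t)^\beta .\qedhere
\]
\end{proof}

\section{Dynamics after blowup}\label{sec:post}

\subsection{The regularized problem}

Let $\bff^1$ be any $C^1$ vector field on $\R^d$ that equals $\bff$ for $r\ge1$. For $0<\nu<r_0$, let $\bx^\nu(t)$ solve
\be\label{reg}
\dot\bx^\nu=\nu^\alpha\,\bff^1(\bx^\nu/\nu),\qquad \bx^\nu(t_0)=\bx_0 .
\ee
This field agrees with $\bff$ for $r\ge\nu$. It is $C^1$ and grows sublinearly, so the solution is unique and global. By an \emph{inviscid limit} we mean a limit of $\bx^{\nu_n}$ along some sequence $\nu_n\to0$, uniform on bounded subintervals of $[t_0,\infty)$.

The function $\bx^\nu$ coincides with the solution of \eqref{ODE} until the first time $t^\nu_{ent}<t_b$ at which $r=\nu$. Let $\by^\nu$ be its direction at that time. By \eqref{blowup}, $t_{ent}^\nu\to t_b$ and $\by^\nu\to\by_*$ as $\nu\to0$. If $\bX(\tau;\by)$ denotes the solution of $d\bX/d\tau=\bff^1(\bX)$ with $\bX(0;\by)=\by$, then
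\be\label{scale}
\bx^\nu(t^\nu_{ent}+\nu^\beta\tau)=\nu\,\bX(\tau;\by^\nu),\qquad\tau\ge0 .
\ee

\begin{defin}
The regularization is trapping if $\bX(\tau;\by_*)$ is bounded for $\tau\ge0$, and locally trapping if $\bX(\tau;\by)$ is bounded uniformly in $\tau\ge0$ and in $\by$ near $\by_*$. It is expelling if there is a time $\tau_{esc}>0$ such that $\by_{esc}:=\bX(\tau_{esc};\by_*)$ lies on the unit sphere and $|\bX(\tau;\by_*)|>1$ for all $\tau>\tau_{esc}$.
\end{defin}

These notions are taken from \cite{DM}, where trapped solutions are also required to return to the unit ball. We will not need that requirement.

\subsection{Selection by the attractor}

\begin{thm}\label{thm:main}
Let the initial condition satisfy \eqref{IC}.
\begin{itemize}
\item[(a)] If the regularization is locally trapping, or if it is trapping and $\by_0=\by_*$, then $\bx^\nu\to\bzero$ uniformly on $[t_b,\infty)$ as $\nu\to0$.
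\item[(b)] Let the regularization be expelling, with $\by_{esc}\in\cB(\cA)$ for a defocusing attractor $\cA$. Then every sequence $\nu_n\to0$ has a subsequence that yields an inviscid limit. Every inviscid limit solves \eqref{ODE} on $[t_0,t_b)$ and is an outgoing solution on $[t_b,\infty)$, with $\by(t)\in\cA$ for all $t>t_b$.
\end{itemize}
\end{thm}

\begin{proof}
(a) By \eqref{scale}, $\bx^\nu=O(\nu)$ uniformly for $t\ge t^\nu_{ent}$.

(b) For $\tau\ge\tau_{esc}$ the function $\bX(\tau;\by_*)$ solves \eqref{ODE}, so its direction approaches $\cA$ and its norm tends to infinity. Fix $\tau_1$ such that $\bxi:=\bX(\tau_1;\by_*)$ lies in the open set
\[
W=\{r\by:\ \by\in\operatorname{int}K,\ r^\beta>C\},
\]
with $C$ from Proposition~\ref{prop:growth}. As $\nu\to0$, continuous dependence on initial data gives
\be\label{xi}
\bxi^\nu:=\bX(\tau_1;\by^\nu)\to\bxi,\qquad t^\nu:=t^\nu_{ent}+\nu^\beta\tau_1\to t_b .
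\ee
Thus $\bxi^\nu\in W$ for small $\nu$. By \eqref{growth}, the solution of \eqref{ODE} issued from $\bx^\nu(t^\nu)=\nu\bxi^\nu$ stays in the region $r>\nu$. It therefore coincides with $\bx^\nu$. In other words, for $t\ge t^\nu$ the regularized solution traces the orbit $\Psi^s(\nu\bxi^\nu)$, $s\ge0$, and
\be\label{bounds}
C^{-1}(t-t^\nu)\le|\bx^\nu(t)|^\beta\le C\big(|\nu\bxi^\nu|^\beta+t-t^\nu\big).
\ee

On any compact subinterval of $(t_b,\infty)$, these bounds confine $\bx^\nu$, for small $\nu$, to a fixed compact set that avoids the origin. There $\bff$ is bounded and uniformly continuous. By the Arzel\`a--Ascoli theorem, a subsequence of $\bx^{\nu_n}$ converges locally uniformly on $(t_b,\infty)$ to a solution of \eqref{ODE} with $C^{-1}(t-t_b)\le r(t)^\beta\le C(t-t_b)$. This solution is outgoing. The convergence is also uniform across $t_b$. Indeed, $\bx^\nu$ equals the blowup solution before $t_{ent}^\nu$, is $O(\nu)$ on $[t^\nu_{ent},t^\nu]$, and obeys \eqref{bounds} afterwards, so that
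\[
\lim_{\varepsilon\to0}\ \limsup_{\nu\to0}\ \max_{|t-t_b|\le\varepsilon}|\bx^\nu(t)|=0 .
\]

Finally, fix $t>t_b$ and write $\bx^\nu(t)=\Psi^{s_\nu}(\nu\bxi^\nu)$ with $s_\nu\ge0$. The norm of this point is bounded away from zero by \eqref{bounds}, and it is at most $\nu|\bxi^\nu|\exp(s_\nu\max|F_r|)$. Hence $s_\nu\to\infty$. Its direction lies in $\phi^{s_\nu}K$, so $\by(t)\in\cA$ by \eqref{K}.
\end{proof}

Theorem~\ref{thm:main} contains Theorem~3 and Corollary~1 of \cite{DM}. Those statements assume in addition that $\int_0^s\exp\big(\beta[I(\sigma,\by_{esc})-I(s,\by_{esc})]\big)\,d\sigma$ stays bounded as $s\to\infty$. This integral is the elapsed physical time divided by $r^\beta$. Since the direction eventually enters $K$, Proposition~\ref{prop:growth} shows that the assumption always holds.

\section{Fixed-point attractor: a single inviscid limit}\label{sec:fp}

When the attractor is a point, only the radius remains to be found. The following statement contains \cite[Theorem~4]{DM}.

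\begin{thm}\label{thm:fp}
Assume \eqref{IC}. Let the regularization be expelling, with $\by_{esc}$ in the basin of an attractor $\cA=\{\by_*'\}$ such that $F_r(\by'_*)>0$. Then $\bx^\nu$ converges as $\nu\to0$, uniformly on bounded time intervals, and the limit satisfies
\be\label{fp}
\bx(t)=\big[\beta F_r(\by'_*)(t-t_b)\big]^{1/\beta}\,\by'_*,\qquad t\ge t_b .
\ee
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}(b), every inviscid limit is outgoing with $\by(t)=\by_*'$. Integration of \eqref{rbeta} gives \eqref{fp}. Since every sequence $\nu_n\to0$ has a subsequence with this same limit, the whole family converges.
\end{proof}

\section{Limit cycle attractor: a circle of inviscid limits}\label{sec:lc}

Now let the attractor $\cA$ be a periodic orbit of least period $T>0$, on which $F_r$ has mean value $\langle F_r\rangle>0$. Fix a point $\bp\in\cA$ and put $\Lambda=T\langle F_r\rangle$. Then $I(T,\by)=\Lambda$ for all $\by\in\cA$: one turn around the cycle multiplies the radius by $e^\Lambda$.

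We first write down the candidates for the limit. Since $I(s,\bp)-\langle F_r\rangle s$ is periodic, the function
\[
\theta(s)=\int_{-\infty}^se^{\beta I(\sigma,\bp)}\,d\sigma
\]
is an increasing bijection of $\R$ onto $(0,\infty)$. For each $\zeta\in\R$, equations \eqref{ren} show that
\be\label{family}
\bx_\zeta\big(t_b+e^{-\beta\zeta}\theta(s)\big)=e^{-\zeta}\,\Psi^s(\bp),\qquad s\in\R,
\ee
defines an outgoing solution $\bx_\zeta$. By \eqref{Psi}, these solutions sweep out the cone $\{r\by: r>0,\ \by\in\cA\}$.

\begin{prop}\label{prop:family}
One has $\bx_\zeta=\bx_{\zeta'}$ if and only if $\zeta-\zeta'\in\Lambda\mathbb{Z}$. Moreover,
\be\label{logper}
\bx_\zeta(t)=(t-t_b)^{1/\beta}\,\bX_p\big(\beta^{-1}\ln(t-t_b)+\zeta\big),\qquad t>t_b,
\ee
where the function $\bX_p$, defined by $\bX_p\big(\beta^{-1}\ln\theta(s)\big)=\theta(s)^{-1/\beta}\Psi^s(\bp)$, has period $\Lambda$.
\end{prop}

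\begin{proof}
The solution $\bx_\zeta$ meets the open ray through $\bp$ exactly at the points $e^{k\Lambda-\zeta}\bp$, $k\in\mathbb{Z}$. The first claim thus follows from Proposition~\ref{prop:point}. Formula \eqref{logper} is a restatement of \eqref{family}, and $\bx_{\zeta+\Lambda}=\bx_\zeta$ gives the periodicity.
\end{proof}

This is the family of \cite[Proposition~3]{DM}, with the same parameter $\zeta$. The functions $\beta^{-1}\ln\theta(s)$ and $\theta(s)^{-1/\beta}\Psi^s(\bp)$ are denoted there by $\psi(s)$ and $\bx_p(s)$.

As in \cite{DM}, we call the cycle \emph{exponentially stable} if its characteristic exponents, apart from the single zero exponent along the flow, have negative real parts. We use only the following consequence: for some $M,\kappa>0$,
\be\label{exp}
\dist(\phi^s\by,\cA)\le Me^{-\kappa s},\qquad \by\in K,\quad s\ge0 .
\ee
For $\by$ near $\cA$ this is the classical stability estimate \cite[Chapter~IX, \S11]{Hartman}, which holds because the Poincar\'e map is a contraction in a suitable norm. It extends to all of $K$ by \eqref{K}.

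\begin{thm}\label{thm:lc}
Assume \eqref{IC}. Let the regularization be expelling, with $\by_{esc}$ in the basin of an exponentially stable cycle $\cA$ such that $\langle F_r\rangle>0$. There is a constant $c$, the same for all $\bx_0$ satisfying \eqref{IC}, with the following property. If
\be\label{seq}
\nu_n=e^{-k_n\Lambda+\chi_n},\qquad k_n\in\mathbb{Z},\quad k_n\to\infty,\quad \chi_n\to\chi\in\R,
\ee
then $\bx^{\nu_n}$ converges uniformly on bounded time intervals, and the limit equals $\bx_{c-\chi}$ for $t\ge t_b$.
\end{thm}

\begin{proof}
Consider the map $\cR=e^{-\Lambda}\Psi^T$, which advances by one period and rescales. In the coordinates $(z,\by)\in\R\times S^{d-1}\subset\R^{1+d}$ it reads
\[
\cR(z,\by)=(z,\by)+\bD(\by),\qquad \bD(\by)=\big(I(T,\by)-\Lambda,\ \phi^T\by-\by\big).
\]
The function $\bD$ is $C^1$ on the sphere and vanishes on $\cA$, so $|\bD(\by)|\le\mathrm{const}\cdot\dist(\by,\cA)$. By \eqref{exp}, the terms of the sum
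\be\label{series}
\cR^k(z,\by)=(z,\by)+\sum_{j=0}^{k-1}\bD(\phi^{jT}\by)
\ee
are $O(e^{-\kappa Tj})$, uniformly for $\by\in K$. Hence $\cR^k$ converges uniformly on $\R\times K$ to a continuous map $P$ with values in $\R\times\cA$. Return to Cartesian coordinates, and take $\bxi^\nu\to\bxi\in W$ from \eqref{xi}. Then $P(\bxi)$ is a nonzero point of the cone over $\cA$, and it does not depend on $\bx_0$. Choose $c$ so that $\bx_c$ passes through it. By \eqref{family}, $\bx_{c-\chi}$ passes through $\bq:=e^\chi P(\bxi)$.

For large $n$, the solution $\bx^{\nu_n}$ traces the forward $\Psi$-orbit of $\nu_n\bxi^{\nu_n}$, as shown in the proof of Theorem~\ref{thm:main}. So there are times $t_n\ge t^{\nu_n}$ at which
\be\label{hit}
\bx^{\nu_n}(t_n)=\Psi^{k_nT}(\nu_n\bxi^{\nu_n})=e^{\chi_n}\,\cR^{k_n}(\bxi^{\nu_n})\longrightarrow\bq .
\ee
These times are bounded, by the first inequality in \eqref{bounds}, and their accumulation points lie in $[t_b,\infty)$. Consequently, every inviscid limit along a subsequence of $\nu_n$ passes through $\bq$ after the blowup. It is outgoing by Theorem~\ref{thm:main}(b), so it equals $\bx_{c-\chi}$ by Proposition~\ref{prop:point}. Since every subsequence has a convergent subsequence, the whole sequence converges.
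\end{proof}

The choice $k_n=n$, $\chi_n=\chi$ gives Theorem~5 and Corollary~2 of \cite{DM}. Every sequence $\nu_n\to0$ has a subsequence of the form \eqref{seq}. After the blowup, the inviscid limits are therefore exactly the solutions $\bx_\zeta$ with $\zeta\in\R/\Lambda\mathbb{Z}$. The regularization affects only the constant $c$, which can sometimes be found explicitly.

\begin{example}
Take the three-dimensional system of \cite[Example~6]{DM}. In terms of the longitude $\vartheta$ and the height $h=y_3$ on $S^2$, its renormalized equations are
\[
\frac{d\vartheta}{ds}=1,\qquad \frac{dh}{ds}=-\Big(h^2-\frac14\Big)(1-h^2),\qquad \frac{dz}{ds}=\frac h2 .
\]
Initial directions with $h<-1/2$ satisfy \eqref{IC}, with $\by_*$ the south pole. The circle $h=1/2$ is an exponentially stable cycle with basin $-1/2<h<1$, and $T=2\pi$, $\Lambda=\pi/2$. Let $\bp$ be its point with $\vartheta=0$. Over the basin, the quantity
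\[
H=\frac{\vartheta}{4}-z-\int_{1/2}^h\frac{du}{(2u+1)(1-u^2)}\pmod{\pi/2}
\]
is conserved, as one checks by differentiation. It is therefore preserved by $\cR$ and $P$, and it equals $\zeta$ on $\bx_\zeta$. For any regularization that expels into this basin, $\bxi$ lies on the orbit of $\by_{esc}$, where $z=0$. Hence
\[
c=\frac{\vartheta_{esc}}{4}-\int_{1/2}^{h_{esc}}\frac{du}{(2u+1)(1-u^2)}\pmod{\pi/2}.
\]
\end{example}

\section{Discussion}

The selection problem splits into two questions: when the limiting solution leaves the singularity, and along which orbit. Proposition~\ref{prop:growth} answers the first for every defocusing attractor, using only compactness and scaling. By Proposition~\ref{prop:point}, physical time can then be ignored, and the second question concerns the flow $\Psi^s$ alone. This is why the expansion and inversion of the time change in \cite{DM} can be omitted. General initial data need no separate argument, because all estimates are uniform on $K$ and the data enter only through \eqref{xi}.

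The map $P$ is a version of the classical asymptotic phase of a stable cycle~\cite{Hartman,Guck}, extended to the logarithmic radius. Exponential stability was used only to sum the series \eqref{series}. Theorem~\ref{thm:lc} thus remains true for any periodic attractor with $\langle F_r\rangle>0$ for which $\sum_j\dist(\phi^{jT}\by,\cA)$ converges uniformly on $K$. For chaotic defocusing attractors Theorem~\ref{thm:main} still applies, but it does not identify individual limits. A statistical description of that case, under further hypotheses, is given in \cite{DMR}.

\begin{thebibliography}{99}

\bibitem{BB}
R.~Bafico and P.~Baldi, \emph{Small random perturbations of Peano phenomena}, Stochastics, 6 (1982), pp.~279--292.

\bibitem{CLY}
L.~Chen, Y.~Li, and W.~Yan, \emph{Chaotic dynamics of charged particles in magnetic fields with singular forces}, arXiv:2611.01699 (2026).

\bibitem{Conley}
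C.~Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conference Series in Mathematics 38, American Mathematical Society, 1978.

\bibitem{DM}
T.~D. Drivas and A.~A. Mailybaev, \emph{``Life after death'' in ordinary differential equations with a non-Lipschitz singularity}, arXiv:1806.09001 (2018); Nonlinearity, 34 (2021), pp.~2296--2326.

\bibitem{DMR}
T.~D. Drivas, A.~A. Mailybaev, and A.~Raibekas, \emph{Statistical determinism in non-Lipschitz dynamical systems}, Ergodic Theory Dynam. Systems, 44 (2024), pp.~1856--1884.

\bibitem{FGV}
G.~Falkovich, K.~Gaw\c{e}dzki, and M.~Vergassola, \emph{Particles and fields in fluid turbulence}, Rev. Mod. Phys., 73 (2001), pp.~913--975.

\bibitem{Guck}
J.~Guckenheimer, \emph{Isochrons and phaseless sets}, J. Math. Biol., 1 (1975), pp.~259--273.

\bibitem{Hartman}
P.~Hartman, \emph{Ordinary Differential Equations}, 2nd ed., SIAM, 2002.

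\bibitem{Hutson}
V.~Hutson, \emph{A theorem on average Liapunov functions}, Monatsh. Math., 98 (1984), pp.~267--275.

\bibitem{McGehee}
R.~McGehee, \emph{Triple collision in the collinear three-body problem}, Invent. Math., 27 (1974), pp.~191--227.

\bibitem{SS}
R.~Sturman and J.~Stark, \emph{Semi-uniform ergodic theorems and applications to forced systems}, Nonlinearity, 13 (2000), pp.~113--143.

\end{thebibliography}

\end{document}
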